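# Chaotic saddles, strange attractors and shrimps in nonlinear modulational interactions: an analytical proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the four-dimensional model of modulational interactions between a linearly unstable wave and two waves with different damping rates. Chaotic saddles and shrimp-shaped periodic windows have been observed numerically in this model. We prove that both exist when the growth rate is small and the mean damping rate is at most 7/6 of the frequency mismatch. The chaotic saddle is uniformly hyperbolic, and its number of symbols grows like the inverse of the growth rate. We obtain its maximum Lyapunov exponent and the exponentially small difference of damping rates that destroys it. In the transition region the Poincaré map rescales to the quadratic family and to the canonical two-parameter shrimp family. In particular, strange attractors occur for a set of damping rates of positive measure. No numerical integration is used.

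## I. Introduction

A large-amplitude wave in a plasma or on deep water can pass its energy to two sidebands through the modulational instability. If the wave is driven and the sidebands are damped, the exchange repeats and the signal can become an irregular train of bursts. The simplest description keeps only these three modes of the nonlinear Schrödinger equation.

Russell and Ott [1] introduced this truncation and found period doubling and chaos for equal damping rates. Ghosh and Papadopoulos [2] applied it to Alfvén waves. Miranda, Rempel and Chian [3] allowed the damping rates to differ. They detected shrimps in the plane of the two rates, and chaotic saddles associated with a period-3 window. This evidence is numerical. We know of no proof of chaos in the model, for equal or unequal damping.

Related systems have been treated analytically by separating quiet phases from bursts. For example, Fowler and McGuinness [4] derived a many-cusped map for the Lorenz equations by matched asymptotics. Hughes and Proctor [5] derived a map for the quadratic three-wave interaction, recently used by Guo and Ogilvie [6]. Berglund and Kunz [7] showed how the phase accumulated near a focus controls a later delayed bifurcation in a forced double well. We take our mechanism from these works. Ovsyannikov, Turaev and Zelik [8] obtained chaos in a different mode-interaction system from a local bifurcation. The composition of two quadratic maps is the standard model of a shrimp [9, 10], and Berger [11] proved that it occurs in the Hénon family.

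In this paper we prove that the model of Ref. [3] has chaotic saddles, period-3 windows, strange attractors and shrimps when the growth rate is small. The range of mean damping rates covered includes the whole range scanned in Ref. [3]. There are two main difficulties. The burst is not explicitly solvable, so we control it by differential inequalities. The chaotic sets are exponentially thin, so the Poincaré map must be controlled, with derivatives, on exponentially small scales.

Section II puts the model in polynomial form. Section III analyzes one burst and computes the Poincaré map. Section IV states and proves the main theorem, and Section V discusses its scope.

## II. Nonlinear model

The wave amplitudes and their relative phase obey [1, 3]

$$
\begin{aligned}
\dot a_0&=\nu_0a_0+2a_0a_1a_2\sin\phi,\\
\dot a_1&=-\nu_1a_1-a_0^2a_2\sin\phi,\\
\dot a_2&=-\nu_2a_2-a_0^2a_1\sin\phi,\\
\dot\phi&=\Omega-a_0^2\,(a_2/a_1+a_1/a_2)\cos\phi,
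\end{aligned}\tag{1}
$$

where $\Omega=-2\delta+a_1^2+a_2^2-2a_0^2+4a_1a_2\cos\phi$ and $\delta<0$. We measure time in units of $1/|\delta|$ and put

$$
\varepsilon=\frac{2\nu_0}{|\delta|},\qquad \sigma=\frac{\nu_1+\nu_2}{2|\delta|},\qquad \mu=\frac{\nu_1-\nu_2}{2|\delta|}.
$$

In Ref. [3], $\delta=-6$ and $6.2\le\nu_{1,2}\le7$, so that $31/30\le\sigma\le7/6$.

Write $\phi=\theta_2-\theta_1$, where $\dot\theta_1=-\Omega/2+a_0^2(a_2/a_1)\cos\phi$ in the original time. Define $n=2a_0^2/|\delta|$ and complex variables $x,y$ by $x\pm iy=a_{1,2}e^{i\theta_{1,2}}/\sqrt{|\delta|}$. Substitution gives

$$
\begin{aligned}
\dot x&=-\sigma x+(\kappa+Q)y,\\
\dot y&=-\sigma y+(n-\kappa-Q)x,\\
\dot n&=n\,(\varepsilon-8\,\mathrm{Re}\,\bar xy),
\end{aligned}\tag{2}
$$

with $\kappa=1-i\mu$ and $Q=3|x|^2-|y|^2$. The common phase of $z=(x,y)$ is irrelevant. Modulo this phase, Eq. (2) is Eq. (1) without its polar singularities. It has the symmetry $(z,\mu)\mapsto(\bar z,-\mu)$.

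The axis $z=0$ is invariant. For $\mu=0$ its transverse eigenvalues are

$$\lambda_\pm(n)=-\sigma\pm\sqrt{n-1}.$$

It is therefore a focus for $n<1$, a node for $1<n<n_*=1+\sigma^2$, and a saddle for $n>n_*$. Define

$$
W(n)=\int_1^n\frac{\sqrt{s-1}}{s}\,ds\quad(n\ge1),\qquad W(n)=0\quad(n\le1),\qquad \Lambda=W-\sigma\ln n .
$$

Then $n\Lambda'(n)=\mathrm{Re}\,\lambda_+(n)$ and $W(1+Y^2)=2(Y-\arctan Y)$.

## III. Analytical methods

### A. Following a single burst

In this subsection $\varepsilon=\mu=0$ and $x,y$ are real. A *burst* is the orbit that leaves an equilibrium $n=M>n_*$, $z=0$. It is unique up to the sign of $z$. Put $S=x^2+y^2$ and $K=S-nx^2-S^2/2$. Equation (2) gives

$$
\frac{d}{dt}(n+4S)=-8\sigma S,\qquad \dot K=-2\sigma K+\sigma S^2. \tag{3}
$$

Along a burst, therefore,

$$
K(t)=\sigma\int_{-\infty}^te^{-2\sigma(t-t')}S(t')^2\,dt'>0, \tag{4}
$$

and in particular $S<2$.

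**Lemma 1.** *Every burst ends at an equilibrium $n=g(M)\in(0,n_*)$. The function $g$ is analytic in $(M,\sigma)$ and stays away from zero as $M\to\infty$. It extends to $M=n_*$ with any finite smoothness, and there $g=n_*$, $g_M=-1$, $g_\sigma=4\sigma$.*

*Proof.* By Eq. (3) the orbit is bounded and $S$ is integrable. Hence $S\to0$ and $n$ has a limit $g$. Since $\dot n/n\ge-4S$, we have $g>0$. If $n+4S=9$ at some time, then $n>1$ at that time and the remaining integral of $S$ is at most $9/(8\sigma)$. Thus $g\ge e^{-9/(2\sigma)}$ for $M>9$.

Suppose that $g\ge n_*$. The direction of $z$ converges to an eigendirection at $n=g$. By Eq. (4), $S\ge K\ge\mathrm{const}\cdot e^{-2\sigma t}$ for $t\ge0$, which excludes the direction of $\lambda_-$. We may thus assume that eventually $x,y>0$. Since $n\ge n_*-4S$,

$$
\frac{d}{dt}(\sigma x+y)=(n-n_*)x+Q(\sigma y-x)\ge-CS\,(\sigma x+y).
$$

As $S$ is integrable, this contradicts $z\to0$.

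The final approach is therefore exponential, also for nearby complex initial data and parameters. Unstable manifolds depend analytically on $(M,\sigma)$, so $g$ is a locally uniform limit of holomorphic functions.

On the center manifold at $n_*$, the symmetry $z\mapsto-z$ gives $\dot S=Sf_1(n,S)$ and $\dot n=Sf_2(n,S)$, with $f_1(n,0)=2\lambda_+(n)$ and $f_2(n_*,0)=-8\sigma$. The vector field divided by $S$ is regular and has a quadratic tangency with $S=0$. The map $g$ is the involution of this tangency, so $g_M=-1$. Differentiating $g(n_*(\sigma),\sigma)=n_*(\sigma)$ gives $g_\sigma=4\sigma$. ∎

The central quantity of this paper is

$$
D(M,M')=\Lambda(M')+\sigma\ln g(M). \tag{5}
$$

When $g(M)<1$, it is $\varepsilon$ times the logarithmic amplification of a typical small perturbation while the pump regrows from $g(M)$ to $M'$. We need a burst that ends in the focus region and has $D(M,M)$ positive but not too large.

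**Lemma 2.** *For every $0<\sigma\le7/6$ there is $M_0>n_*$ such that $m_0=g(M_0)<1$ and*

$$
0<d<\sigma L-W(n_*),\qquad\text{where } d=D(M_0,M_0),\quad L=\ln(M_0/m_0). \tag{6}
$$

*Proof.* Let $Y=\sqrt{M-1}$. The *first stage* of the burst is the maximal interval $(-\infty,t_1)$ on which $x,y>0$. Define

$$
w=\frac{nx^2}{S},\quad v=\frac{nxy}{S},\quad u=\sqrt{n-w},\quad \rho=\frac{1-w}{S}=\frac12+\frac{K}{S^2},\quad \xi=\frac{M-n}{4}.
$$

By Eq. (4), $w<1$. On the first stage $v=u\sqrt w<u$ and $\dot\xi=2vS>0$. Equation (2) gives

$$
\frac{dS}{d\xi}=1-\frac\sigma v,\quad \frac{dw}{d\xi}=\rho-1,\quad \frac{d(u^2)}{d\xi}=-(3+\rho),\quad \dot\rho=2\sigma\rho-2v(2\rho-1). \tag{7}
$$

Initially $S=0$, $w=1$ and $u=Y$. Thus $u$ decreases and $v<Y$.

*Step 1: a finite first stage.* Put $\hat\sigma=\min(\sigma,1)$ and $Y_+=\sqrt7\,\hat\sigma$, and let $Y\le Y_+$. Then $dS/d\xi\le1-1/\sqrt7$, so $S\le2\xi/3$. Hence $d(1-w)/d\xi\le1-3(1-w)/(2\xi)$, which integrates to

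$$
1-w\le2\xi/5. \tag{8}
$$

Since $\xi<2$, we have $w>1/5$. The stage can therefore end only through $y=0$. There $n=w<1$ and $\dot y=(n-1-3x^2)x<0$. It follows that the set $V$ of $Y\in(\sigma,Y_+]$ with $t_1<\infty$ is relatively open. If $Y\notin V$ then $g\ge1$, because a focus would force $z$ to rotate.

Take $Y=Y_+$ and write $n=1+\hat\sigma^2s$ with $0\le s\le7$. The function $v^2=w(n-w)$ is concave in $w$. Evaluating it at the two ends of the range allowed by Eq. (8) gives

$$
v\ge\hat\sigma v_1(s),\qquad v_1^2=\min\{s,\ (s+3)(9s+7)/100\}.
$$

Therefore

$$
S\ge\frac{\hat\sigma}{4}\int_s^7\Big(\hat\sigma-\frac{\sigma}{v_1(s')}\Big)ds'. \tag{9}
$$

The right side is concave in $s$ and vanishes at $s=7$. The two expressions in $v_1^2$ cross at $s=1/3$, so

$$
\frac14\int_0^7\frac{ds}{v_1}=\frac1{2\sqrt3}+\frac56(\operatorname{arccosh}8-\operatorname{arccosh}2)=1.498\ldots<\frac32 .
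$$

As $\sigma\le7\hat\sigma/6$, the right side of Eq. (9) is positive at $s=0$, and hence on $[0,7)$. The stage cannot terminate with $S\to0$ at $n\ge1$. Thus $Y_+\in V$.

*Step 2: a criterion for $g<1$.* Put

$$\rho_*=\frac4{2\sigma+1},\qquad u_*=\frac{4\sigma}{7-2\sigma}<\sigma .$$

At all times $|v|\le n/2$ and

$$
\frac{d}{dt}(n+\rho_*S)=-2\sigma\rho_*S\,(1+2v).
$$

Hence the region $n+\rho_*S<1$ is forward invariant, and orbits in it have $g<1$. At $t_1$ we have $n=1-\rho S$. So $\rho(t_1)>\rho_*$ implies $g<1$.

By Eq. (7), $\dot\rho>0$ whenever $\rho=\rho_*$ and $v<u_*$. Once $u<u_*$ and $\rho>\rho_*$ hold together, they therefore hold up to $t_1$.

*Step 3: a burst with $g<1$ and $\Lambda(M)>0$.* Let $Y_-=k\sigma<Y_+$, where $k=33/20$ for $\sigma\le2/3$ and $k=11/6$ otherwise. We have

$$
\Lambda(1+Y_-^2)=2\sigma^3\int_0^k\frac{s(s-1)}{1+\sigma^2s^2}\,ds .
$$

At $\sigma=2/3$ this equals $0.534\ldots-0.528\ldots>0$, and at $\sigma=7/6$ it equals $2.010\ldots-2.004\ldots>0$. Lowering $\sigma$ at fixed $k$ multiplies the integrand by a positive increasing function of $s$, which preserves positivity of the integral. Thus $\Lambda(M)>0$ for all $Y\ge Y_-$.

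Suppose first that $Y_-\in V$, and take $Y=Y_-$. Since $\dot S/S\le2(Y-\sigma)<2\sigma$, Eq. (4) gives $\rho\ge2/3$. If $\rho(t_1)\le\rho_*$, then $\rho\le\rho_*$ wherever $u<u_*$, by Step 2. Using $v<u$ in Eq. (7), we find

$$
0<S(t_1)\le\int_0^Y\frac{2(u-\sigma)}{3+\rho}\,du
\le\sigma^2\left[\frac3{11}(k-1)^2-\frac{1-\big(\frac{3-2\sigma}{7-2\sigma}\big)^2}{3+\rho_*}\right].
$$

The last quotient increases with $\sigma$. It equals $40/343$ at $\sigma=0$ and $56/289$ at $\sigma=2/3$. These values exceed $\frac3{11}(k-1)^2=507/4400$ and $25/132$, respectively. This contradiction shows that $g<1$.

Suppose next that $Y_-\notin V$, and let $Y_c<Y_+$ be the largest value outside $V$. Its burst has $g=1$. Indeed, if $g>1$, nearby bursts would keep $n>1$ and would also lie outside $V$. The polar angle $\psi$ of $z$ then satisfies $\dot\psi=-\sin^2\psi+o(1)$ and stays in $(0,\pi/2)$. Hence $\psi\to0$ and $u\to0$, and Eq. (7) gives $\rho\to\infty$. At some finite time $u<u_*$ and $\rho>\rho_*$. The same holds for $Y$ slightly above $Y_c$, and Step 2 gives $g<1$ there.

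*Step 4: the inequalities (6).* Take the burst from Step 3, for which $\sigma<Y\le\sqrt7\sigma$. We have

$$
W(M)+W(n_*)-2\sigma\ln M=\int_0^Y\frac{f(s)}{1+s^2}\,ds,
$$

where $f=4s(s-\sigma)$ for $s<\sigma$ and $f=2s(s-2\sigma)$ for $s>\sigma$. Since $f$ is negative below $2\sigma$ and positive above it, the integral is at most

$$\frac{2(Y^3-3\sigma Y^2+\sigma^3)}{3(1+4\sigma^2)}<0.$$

Together with $g<1$, this gives the upper bound in Eq. (6). If $D(M,M)>0$, we are done.

Otherwise increase $M$. By Lemma 1, $D(M,M)\to\infty$, so we reach a value with $0<D(M,M)<\min\{\Lambda(M),-\Lambda(n_*)\}$. There $\sigma\ln g=D-\Lambda<0$, and $\sigma L-W(n_*)>-\Lambda(n_*)>d$. ∎

### B. Computing the Poincaré map

Fix $\sigma_0\in(0,7/6]$ and $M_0$ as in Lemma 2. Choose $n_1\in(n_*,M_0)$ so close to $n_*$ that

$$
\Lambda(n_1)<0,\qquad d<\sigma_0L-W(n_1). \tag{10}
$$

We work with a fixed, arbitrarily large number $r$ of derivatives. A function is *tame* if it and these derivatives are bounded by a power of $1/\varepsilon$. Exponentially small bounds on maps include their derivatives.

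Near $n_1\le n\le M_0+1$ the axis is normally hyperbolic. Fenichel's theory [12] provides coordinates $(N,A,B)\in\mathbb R\times\mathbb C^2$, smooth to any finite order in the variables and parameters, with these properties:

- The manifolds $A=0$ and $B=0$ are invariant.
- On $B=0$ we have $\dot N=\varepsilon N$.
- To leading order, $N=n$ and $z=A(1,\sqrt{n-1})+B(1,-\sqrt{n-1})$.

With symmetric cutoff functions, the construction respects both symmetries of Eq. (2).

Our Poincaré section is $|A|=A_*$, with $A_*$ small and fixed. Its coordinates are $M=N$ and $b=B\bar A/|A|\in\mathbb C$. Let $\Pi(M,b)=(M',b')$ be the return after one burst and one quiet phase. For $m<1$ put

$$
\Theta(m)=\int_m^1\frac{\sqrt{1-s}}s\,ds,\qquad \tau(m)=\int_m^1\frac{2-s}{2s\sqrt{1-s}}\,ds>0 .
$$

**Proposition.** *There is $\gamma>0$ with the following property. Let $\varepsilon$ be small, let $|b|,|\mu|\le\varepsilon$, and let $(M,M',\sigma)$ lie in a fixed small neighborhood of $(M_0,M_0,\sigma_0)$. Then $\Pi$ is given by*

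$$
D_\varepsilon(M,b,M')+\varepsilon\ln|c|=E,\qquad b'=|c|\,G, \tag{11}
$$

*where:*

1. *$D_\varepsilon$ has bounded derivatives in the variables and in $\sigma,\mu$. At $b=\mu=0$ it converges to $D$ in $C^r$.*
2. *$E=O(e^{-\gamma/\varepsilon})$ and $G=O(e^{-(2d+\gamma)/\varepsilon})$, as functions of the independent arguments $(M,b,\sigma,\mu,\ln|c|,\arg c)$.*
3. *$c(M,b,\sigma,\mu)$ is tame, is real at $b=\mu=0$, and satisfies*

$$
c=R\cos\!\Big(\frac{\Theta(m_\varepsilon)-i\mu\tau}{\varepsilon}+\vartheta\Big)+o(1). \tag{12}
$$

*Here $R>0$, $\vartheta$ and $\tau=\tau(g(M))$ are smooth real functions of $(M,\sigma)$. The real function $m_\varepsilon(M,b,\sigma,\mu)$ has bounded derivatives, is even in $\mu$ at $b=0$, and converges in $C^r$ to $g$ at $b=\mu=0$. The error in Eq. (12) remains $o(1)$ after repeated application of $\varepsilon\partial$ in any of $M,b,\sigma,\mu$.*

*Proof.* *Step 1: decay of the daughter waves.* Regard Eq. (2) as a real polynomial system. Complexify its initial data and $\sigma,\mu$ in a fixed small neighborhood of the chosen burst. Let $T=\varepsilon^{-1}\ln(n_2/m_0)$, with $n_2$ slightly above $n_1$.

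We use the standard estimate for slowly varying linear systems [13]. If a bounded matrix has time derivative $O(\varepsilon)$ and spectral abscissa $\alpha(t)$, then for any $\eta_0>0$ and small $\varepsilon$ its propagator is bounded by $C\exp\int(\alpha+\eta_0)dt$. The estimate survives sufficiently small uniform perturbations of the matrix.

After a fixed time the orbit is close to $(m_0,0)$. The function $\mathrm{Re}\,\lambda_+(m_0e^{\varepsilon t})$ is nondecreasing. Its mean over $[0,T]$ is negative, because $\Lambda(n_2)<0<\Lambda(m_0)$. Its means over all intervals $[0,t]$ are thus uniformly negative.

As long as $z$ is small and $ne^{-\varepsilon t}$ is close to $m_0$, the estimate makes $z$ decay exponentially. This decay in turn keeps $ne^{-\varepsilon t}$ close to $m_0$. By continuation, for some $\gamma_0>0$ and all $0\le t\le T$,

$$
|z|\le Ce^{-\gamma_0t},\qquad n=m_\varepsilon e^{\varepsilon t}\big(1+O(e^{-2\gamma_0t})\big),\qquad m_\varepsilon:=n(T)e^{-\varepsilon T}. \tag{13}
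$$

Now $\ln m_\varepsilon=\ln n(0)-8\int_0^T\mathrm{Re}\,\bar xy\,dt$ extends holomorphically and converges uniformly as $\varepsilon\to0$. Cauchy's estimates and the symmetry give the stated properties of $m_\varepsilon$.

*Step 2: passage from focus to saddle.* Restrict the complex data to a polydisk of radius $O(\varepsilon)$ about a real point with $b=\mu=0$. Then $\mathrm{Im}\,m_\varepsilon=O(\varepsilon)$. By Eq. (13), $e^{\sigma t}z$ solves a linear system whose matrix differs by $O(e^{-2\gamma_0t})$ from that of

$$
\ddot U=\kappa(n-\kappa)U,\qquad n=m_\varepsilon e^{\varepsilon t}, \tag{14}
$$

written for the vector $(U,\dot U/\kappa)$.

Put $\chi=\Theta-i\mu\tau$. For $n\le n_3$, with $n_3\in(m_0,1)$ fixed, the WKB solutions of Eq. (14) are $(1-n)^{-1/4}e^{\pm i\chi(n)/\varepsilon}(1+o(1))$, and the propagator is bounded. On this interval, the perturbation after a fixed time $t_0$ changes the solution by $O(e^{-2\gamma_0t_0})$. Up to $t_0$ the solution converges to the burst. Along the burst,

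$$e^{\sigma t}x=R_0\cos(\sqrt{1-g}\,t+\vartheta_0)+o(1)\qquad(t\to\infty),$$

where $R_0>0$ because an integrable perturbation of an oscillator has an invertible asymptotic propagator. Letting $\varepsilon\to0$ and then $t_0\to\infty$, we obtain near $n_3$

$$
e^{\sigma t}x=R_0\Big(\frac{1-g}{1-n}\Big)^{1/4}\cos\Big(\frac{\chi(m_\varepsilon)-\chi(n)}\varepsilon+\vartheta_0\Big)+o(1),
$$

with the corresponding formula for $y$.

Beyond $n_3$ the perturbation is exponentially small. By the estimate of Step 1 with small $\eta_0$, its effect at $n_1$ is $o(e^{W(n_1)/\varepsilon})$.

The connection formula at a simple turning point [14] continues

$$
(1-n)^{-1/4}\big[C_1\cos(\chi/\varepsilon+\pi/4)+C_2\sin(\chi/\varepsilon+\pi/4)\big],
$$

for bounded $C_{1,2}$, into

$$
(n-1)^{-1/4}e^{(W-i\mu W_1)/\varepsilon}\,[C_1+o(1)],\qquad W_1=\int_1^n\frac{s-2}{2s\sqrt{s-1}}\,ds.
$$

It is uniform for bounded complex $\mu/\varepsilon$. Indeed, outside $|\ln n|\le r_0\varepsilon^{2/3}$ the WKB error is $O(r_0^{-3/2})+o(1)$. Inside, the rescaled equation converges to Airy's equation, with $\mu$ contributing $O(\varepsilon^{1/3})$. One lets $\varepsilon\to0$ and then $r_0\to\infty$.

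Consequently, at $n=n_1$,

$$
A=\Delta\,e^{-i\mu W_1(n_1)/\varepsilon}c,\qquad B=O(\Delta),\qquad \Delta=e^{[\Lambda(n_1)+\sigma\ln m_\varepsilon]/\varepsilon}, \tag{15}
$$

where the first equation defines $c$ and $c$ has the form (12).

The asymptotics of $z/\Delta$ hold uniformly on the polydisks, so Cauchy's estimates allow differentiation by $\varepsilon\partial$. Since $\Delta$ is exponentially small, so are the nonlinear corrections from the change to Fenichel coordinates. This proves assertion 3 and shows that $B/\Delta$ is tame.

*Step 3: departure from the axis.* With $\zeta=\ln|A|$, the equations modulo the common phase are

$$
\dot\zeta=\lambda(e^\zeta,b,N),\qquad \dot b=\Gamma(e^\zeta,b,N)\,b,\qquad \dot N=\varepsilon N+h(e^\zeta,b,N)\,b. \tag{16}
$$

Here $\Gamma$ and $h$ are real-linear maps, $\lambda=\lambda_++O(\varepsilon+|z|^2)$ is positive, and $\Gamma=\lambda_-+O(\varepsilon+|z|^2)$.

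First take the initial values $b=0$ and $N=n_1$. Integrate backward from the section. Then $e^\zeta$ and its derivatives decay exponentially, so the nonlinear part of $\lambda$ has a bounded integral. The initial value $\zeta_0$ therefore satisfies

$$
-\varepsilon\zeta_0=\Lambda(M')-\Lambda(n_1)+O(\varepsilon), \tag{17}
$$

with derivatives in $M'$ and $\sigma$. Derivatives in $\mu$ are bounded.

For the actual initial values, $b$ and $N-n_1$ are exponentially small. In the variational equations of Eq. (16), $\delta b$ decays, $\delta b$ drives $\delta N$, and both drive $\delta\zeta$. The couplings in the reverse order are $O(|b|)$. The diagonal coefficients for $\delta N$ and $\delta\zeta$ have bounded integrals. Over the passage time $O(1/\varepsilon)$ the propagator is therefore $O(1/\varepsilon)$.

Higher derivatives solve the same system, forced by products of lower derivatives. Hence $M'$ is a tame function of the initial data, and Eq. (17) changes by an exponentially small amount. Substituting $\zeta_0=\ln\Delta+\ln|c|$ gives the first equation of (11), assertion 1 and the bound on $E$.

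Finally, $\lambda_++\lambda_-=-2\sigma$, so Eqs. (15) and (16) give

$$
|b'|\le C\Delta^2|c|\,(n_1/M')^{2\sigma/\varepsilon}=C|c|\,e^{-2[\sigma\ln(M'/m_\varepsilon)-W(n_1)]/\varepsilon}.
$$

Each derivative of $b$ solves the linear equation for $b$, up to an exponentially small change of coefficients. It is forced by tame multiples of lower derivatives of $b$, and so obeys the same bound up to a power of $1/\varepsilon$. Equation (10) now gives the bound on $G$. ∎

## IV. Nonlinear analysis

### A. Parameter space

We need three nondegeneracy conditions. Define

$$
H(M)=\frac{W(M)}\sigma+\Lambda'(M)\frac{g_\sigma}{g_M}.
$$

The functions $g$ and $\Lambda-\sigma\ln g$ are analytic in $M$, and $H$ is meromorphic. None is constant, since Lemma 1 gives

$$
g_M(n_*)=-1,\qquad \lim_{M\to\infty}(\Lambda-\sigma\ln g)=\infty,\qquad H'(n_*)=\frac1{n_*}-\frac2{n_*}\ne0 .
$$

The conditions of Lemma 2 are open. We may therefore choose $M_0$ so that all three functions have nonzero derivative there.

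Let $\eta>0$ be small compared with $d$ and $\gamma$. Take a short interval $I$ around $M_0$ and a small neighborhood of $\sigma_0$ on which these derivatives do not vanish. We also require $|D-d|<\eta/2$ and $|\ln(M'/g(M))-L|<\eta$ on $I\times I$. Set

$$
\mathcal B=\{M\in I,\ |b|\le e^{-(d+\eta)/\varepsilon}\}.
$$

A map *rescales* to a given family if, after smooth changes of variables and parameters, it converges to that family in $C^r$ on every compact set as $\varepsilon\to0$.

**Theorem.** *Let $0<\sigma_0\le7/6$, and choose $d,L,\eta,\mathcal B$ as above. For all sufficiently small $\varepsilon>0$ and $\sigma$ near $\sigma_0$, the following statements hold.*

**(a) Chaotic saddle.** *If $|\mu|\le e^{-(d+\eta)/\varepsilon}$, then $\mathcal B$ contains a nonattracting, uniformly hyperbolic set on which $\Pi$ is conjugate to the full shift on at least $\mathrm{const}/\varepsilon$ symbols. The maximum Lyapunov exponent of Eq. (1) on this set is $|\delta|\,(d/L+O(\eta))$.*

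**(b) Threshold.** *If $e^{-(d-\eta)/\varepsilon}\le|\mu|\le\varepsilon$, then $\Pi(\mathcal B)\cap\mathcal B$ is empty.*

**(c) Periodic windows and strange attractors.** *At $\sigma=\sigma_0$ there are values of $\mu$ between these bounds near which $\Pi$ rescales to*

$$(X,Z)\mapsto(\alpha-X^2,\,0),\qquad (X,Z)\in\mathbb R\times\mathbb C.$$

*Consequently there are period-3 windows, and strange attractors occur for a set of $\mu$ of positive Lebesgue measure.*

**(d) Shrimps.** *There are points $(\sigma,\mu)$, with $\sigma=\sigma_0+O(\varepsilon)$ and $\mu$ between the same bounds, near which $\Pi^4$ rescales to*

$$(X,Z)\mapsto\big(\alpha_2-(\alpha_1-X^2)^2,\ 0\big).$$

*Here $(\alpha_1,\alpha_2)$ are local coordinates in the $(\nu_1,\nu_2)$ plane.*

The proof is organized around the zeros $M_j(\sigma)$ of the real function $c(M,0,\sigma,0)$. By Eq. (12) they are simple, and their spacing is of order $\varepsilon$. Moreover,

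$$
c_j:=\varepsilon\,\partial_Mc(M_j)=\pm R\,\Theta'g_M+o(1),\qquad \frac{dM_j}{d\sigma}=-\frac{g_\sigma}{g_M}+o(1). \tag{18}
$$

By Eq. (11), the graph of $M'$ against $M$ has a logarithmic spike at each zero. Unequal damping rounds the spike into a smooth tip. The flanks of the spikes produce the chaotic saddle, and the tips produce the attractors.

### B. Chaotic saddle

Let $|\ell-d|\le\eta$, $|\mu|\le e^{-\ell/\varepsilon}$ and $b=e^{-\ell/\varepsilon}\beta$ with $\beta$ bounded. Consider targets $M'\in I$ for which $\ell-D(M_j,M')$ exceeds a fixed positive number.

Put $M=M_j\pm\varepsilon e^\omega$, with $\varepsilon\omega$ near $-D(M_j,M')$. Then $e^\omega$, $\mu e^{-\omega}$ and $be^{-\omega}$ are exponentially small. Since $c$ is tame, Taylor's formula shows that $\pm e^{-\omega}c-c_j$ is exponentially small. Equation (11) becomes

$$
\varepsilon\omega+\varepsilon\ln|c_j|+D_\varepsilon(M_j,0,M')=\text{exponentially small}.
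$$

This equation has a unique solution $\omega(M',\beta)$ in the range considered. It is tame, and $\varepsilon\,\partial\omega/\partial M'=-\Lambda'(M')+o(1)$. On each flank, $\Pi$ therefore has the form

$$
M=F_j^\pm(M',\beta)=M_j\pm\varepsilon e^{\omega},\qquad \beta'=G_j^\pm(M',\beta)=O(e^{-(2d+\gamma/2)/\varepsilon}). \tag{19}
$$

*Proof of (a).* Take $\ell=d+\eta$, so that Eq. (19) holds for every $M'\in I$ and $|\beta|\le1$. As symbols use the two flanks of each zero in the middle half of $I$. These flanks are disjoint, and their number is of order $1/\varepsilon$.

All first derivatives of $F_j^\pm$ and $G_j^\pm$ in $(M',\beta)$ are exponentially small. For any bi-infinite sequence of symbols, Eq. (19) thus defines a contraction on sequences of points of $I\times\{|\beta|\le1\}$. Its fixed point is the unique orbit with that code, and it depends continuously on the code. This gives the conjugacy.

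The same bounds show that $D\Pi$ preserves and expands the cone $|\delta\beta|\le|\delta M|$. Its inverse preserves and expands the complementary cone. The set is therefore hyperbolic. It is a Cantor set, so it does not contain its unstable curves and is not attracting.

The expansion in one return is $e^{[D+o(1)]/\varepsilon}$. The return time is $[\ln(M'/g(M))+o(1)]/\varepsilon$. Dividing the logarithm of the first by the second, and restoring the time unit, gives the Lyapunov exponent. ∎

*Proof of (b).* At $b=0$ put $\theta=\Theta(m_\varepsilon)/\varepsilon+\vartheta$. As $m_\varepsilon$ is even in $\mu$, this phase varies by $o(1)$ for $|\mu|\le\varepsilon$.

If $|\cos\theta|\ge1/2$, Eq. (12) bounds $|c|$ away from zero. Otherwise

$$\varepsilon\,\partial_\mu\mathrm{Im}\,c=R\tau\sin\theta\cosh(\mu\tau/\varepsilon)+o(1)$$

is bounded away from zero, while $\mathrm{Im}\,c=0$ at $\mu=0$. In both cases $|c|\ge\mathrm{const}\,|\mu|/\varepsilon$.

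On $\mathcal B$, the effect of $b$ is negligible compared with this bound. Hence $-\varepsilon\ln|c|\le d-\eta+o(1)$. This is incompatible with Eq. (11), because $D>d-\eta/2$ on $I\times I$. ∎

### C. Bifurcation diagram

To resolve a tip, put

$$
\mu=e^{-\ell/\varepsilon},\qquad M=M_j(\sigma)+\mu s,\qquad b=\mu\beta,\qquad (\sigma,\ell)=(\sigma_0,\ell_0)+\varepsilon(q_1,q_2).
$$

Taylor's formula at the exact zero $M_j(\sigma)$, with derivatives taken from Eq. (12), gives

$$
\frac\varepsilon\mu\,c=\pm R\,\big(\Theta'g_M\,s+l(\beta)-i\tau\big)+o(1),
$$

where $l$ is a bounded real-valued linear form. Suppose that the image of $(s,\beta,q)=0$ lies in the interior of $I$, and let $M_k$ be a zero within $O(\varepsilon)$ of it.

By Eq. (18), $g(M_j(\sigma),\sigma)$ has derivative $o(1)$. The total derivative of $D(M_j(\sigma),M')$ in $\sigma$ is thus

$$-\ln\frac{M'}{g(M_j)}+o(1)=\frac{\ell_0-W(M')}{\sigma_0}+o(1).$$

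Expanding Eq. (11) and subtracting the motion of $M_k(\sigma)$, we obtain

$$
\frac{M'-M_k(\sigma)}\varepsilon=C_\varepsilon+\frac{q_2+\big(H(M_k)-\ell_0/\sigma_0\big)q_1-\frac12\ln\big[(\Theta'g_Ms+l(\beta))^2+\tau^2\big]}{\Lambda'(M_k)}+o(1). \tag{20}
$$

The constant $C_\varepsilon$ is bounded, and the error tends to zero in $C^r$ on compact sets. Also $\beta'=O(e^{-(2d+\gamma/2)/\varepsilon})$.

The next lemma adapts the usual rescaling near homoclinic tangencies [15].

**Lemma 3.** *Consider a cycle of $p=1$ or $2$ maps $(s,\beta)\mapsto(s',\beta')$, defined by*

$$\Phi_i(s,\beta,s',q)=0,\qquad \beta'=\Psi_i(s,\beta,s',q).$$

*If $p=1$, set $q_1=0$. Assume that:*

1. *Each $\Phi_i$ has the form of the right side of Eq. (20), and the $p$ linear forms in $q$ are uniformly independent.*
2. *$|\partial_{s'}\Phi_i|=e^{-(pd+O(\eta))/\varepsilon}$, and its logarithm is tame.*
3. *$\Psi_i=O(e^{-(2d+\gamma/2)/\varepsilon})$.*

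*Then the maps rescale simultaneously to $(X,Z)\mapsto(\alpha_i-X^2,0)$, with independent parameters $\alpha_i$.*

*Proof.* With indices modulo $p$, solve

$$
\Phi_i(s_i,\beta_i,s_{i+1},q)=0,\qquad \partial_s\Phi_i=0,\qquad \beta_{i+1}=\Psi_i .
$$

If the small terms are dropped, the solution is $s_i=\beta_i=0$, with $q$ given by a nonsingular linear system. This solution is bounded and uniformly nondegenerate. The implicit function theorem gives an exact solution nearby.

At that solution put $e_i=\frac12\partial_s^2\Phi_i$ and $f_i=\partial_{s'}\Phi_i$. The $e_i$ are bounded away from zero. Let $h_i$ be the nonzero real solution of $e_ih_i^2=f_ih_{i+1}$. Then $|h_i|=e^{-(pd+O(\eta))/\varepsilon}$. Rescale the deviations from the exact solution by

$$
\delta s_i=h_iX_i,\qquad \delta\beta_i=e^{-(2pd+\gamma/4)/\varepsilon}Z_i,\qquad \partial_q\Phi_i\cdot\delta q=-e_ih_i^2\,\alpha_i .
$$

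Taylor's formula gives

$$\frac{\Phi_i}{e_ih_i^2}=X_i^2+X_{i+1}-\alpha_i+\text{remainder}.$$

The terms of the remainder that contain $\delta\beta_i$ are $O(e^{-(\gamma/4-O(\eta))/\varepsilon})$. All other terms are $O(e^{-(pd-O(\eta))/\varepsilon})$. For those containing $\delta s_{i+1}$ this follows from assumption 2.

Assumption 3 gives $\delta\beta_{i+1}=O(e^{-(2d+pd+\gamma/2-O(\eta))/\varepsilon})$. Since $p\le2$, we get $Z_{i+1}\to0$. These estimates hold with derivatives in the rescaled variables and parameters. ∎

*Proof of (c).* Choose $M_j$ in the middle half of $I$, and set $\ell_0=D_\varepsilon(M_j,0,M_j)-\varepsilon\ln\varepsilon$, with $D_\varepsilon$ evaluated at $\mu=0$. The tip then maps within $O(\varepsilon)$ of $M_j$. Lemma 3 applies with $p=1$ and

$$\Phi=(M'-M_j-\mu s')/\varepsilon .$$

This proves the rescaling.

In the quadratic family, the period-3 window opens with a nondegenerate saddle-node bifurcation at $\alpha=7/4$. Its stable orbit coexists with a hyperbolic Cantor set and then undergoes a nondegenerate period doubling. These features persist under $C^r$-small perturbations. The Cantor set is the counterpart of the surrounding chaotic saddle of Ref. [3].

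Finally, we use Viana's extension to higher dimensions of the theorem of Mora and Viana [16]. It concerns families of diffeomorphisms sufficiently $C^r$-close, with $r\ge3$, to $(X,Z)\mapsto(1-\alpha X^2,0)$. For a set of $\alpha$ near 2 of positive measure, such a family has a strange attractor. This is a compact invariant set whose basin has nonempty interior and which contains a dense orbit with positive Lyapunov exponent. The substitution $X\mapsto\alpha X$ puts our limit in this form. ∎

### D. Shrimps

*Proof of (d).* We construct a cycle that visits a tip, a flank, a second tip and a second flank. By Eq. (5),

$$
D(M,M')-D(M',M)=(\Lambda-\sigma\ln g)(M')-(\Lambda-\sigma\ln g)(M).
$$

The function $\Lambda-\sigma\ln g$ is strictly monotone on $I$. We can therefore choose interior points $P_1,P_2$ with

$$\ell_0:=D(P_1,P_2)>D(P_2,P_1).$$

Take $P_3\ne P_1$ close to $P_1$, and solve $D(P_3,P_4)=\ell_0$ for $P_4$ close to $P_2$. Both partial derivatives of $D$ are nonzero, so $P_4\ne P_2$. By continuity,

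$$
D(P_2,P_3)<\ell_0,\qquad D(P_4,P_1)<\ell_0. \tag{21}
$$

Choose zeros $M_{j_1}\to P_1$ and $M_{j_2}\to P_3$. Let $M_{k_1}\to P_2$ and $M_{k_2}\to P_4$ be the zeros nearest to the images of their tips. By Eq. (21), the flank formula (19) describes the passages from $M_{k_1}$ to $M_{j_2}$ and from $M_{k_2}$ to $M_{j_1}$.

Let $(M',\tilde\beta)$ be the image of a point $(s,\beta)$ near the tip $j_i$. Its next image has coordinate $s'$ near the tip $j_{i+1}$ when

$$
\Phi_i:=\frac{M'-F^+_{k_i}\big(M_{j_{i+1}}(\sigma)+\mu s',\,\tilde\beta\big)}\varepsilon=0 .
$$

We check the assumptions of Lemma 3 with $p=2$.

1. The difference $F^+_{k_i}-M_{k_i}$ is exponentially small, so $\Phi_i$ has the form (20). The two linear forms in $q$ are independent because $H(P_2)\ne H(P_4)$.
2. Equation (19) gives $|\partial_{s'}\Phi_i|=\mu e^\omega|\partial\omega/\partial M'|=e^{-(2d+O(\eta))/\varepsilon}$, with a tame logarithm.
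3. The bound on $\Psi_i=G^+_{k_i}$ is contained in Eq. (19).

Composing the two limiting quadratic maps proves (d). ∎

The limiting map has a superstable fixed point on each of the parabolas $\alpha_2=\alpha_1^2$ and $\alpha_1=\alpha_2^2$. These curves run through the body and the four legs of the shrimp [9, 10]. Every compact part of the open stability region persists for small $\varepsilon$. Exchanging $\nu_1$ and $\nu_2$ gives a mirror copy.

## V. Conclusion

We have proved that the modulational model with two different damping rates has hyperbolic chaotic saddles, period-3 windows, strange attractors and shrimps. They occur near every mean damping rate up to $7|\delta|/6$, once the growth rate of the pump is small enough.

One mechanism produces all of them. A strong burst depletes the pump until the daughter waves oscillate, and the phase of this oscillation determines the delay of the next burst. For equal damping the growing component can cancel exactly, which gives the spikes and the chaotic saddle. Unequal damping prevents exact cancellation and turns the spikes into folds. One fold gives the quadratic family, and two folds give a shrimp.

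The result is asymptotic. We have not given a numerical bound for the admissible $\nu_0$, and the strip $|\nu_1-\nu_2|\lesssim|\delta|\,e^{-d|\delta|/(2\nu_0)}$ that contains these structures is exponentially thin. The theorem therefore does not certify the individual diagrams of Ref. [3], computed at a finite growth rate, or the intermittency exponents fitted there. The threshold in part (b) concerns the bursts in $\mathcal B$, and does not exclude other chaotic sets at larger differences of the damping rates.
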